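\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\cbar}{\widehat{\mathbb C}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hull}{Hull}
\DeclareMathOperator{\Stab}{Stab}

\title[Stretch factors, universality and rigidity]{Stretch factors, quasisymmetric universality and topological rigidity of Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ha\"issinsky and Luo state that a convex cocompact limit set other than the sphere is quasisymmetrically universal exactly when it contains no carpet. We show that this is false, and we prove a corrected classification, in which one more obstruction appears. The main ingredient is that homeomorphisms between carpet-free Schottky limit sets without rank-two cusps are M\"obius. We give a short proof of this, based on a selection theorem of Helly type.
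\end{abstract}

\maketitle

\section{Introduction}
A homeomorphism $h$ between metric spaces is \emph{quasisymmetric} if, for some homeomorphism $\eta$ of $[0,\infty)$, the inequality $d(x,y)\le t\,d(x,z)$ implies $d(hx,hy)\le\eta(t)\,d(hx,hz)$. We ask when the topology of a Kleinian limit set determines it up to such maps. It does for circles. It does not for \emph{carpets}, the homeomorphic copies of the Sierpi\'nski carpet, because quasisymmetries between round carpets of measure zero are M\"obius \cite{BKM}.

\subsection{Quasisymmetric universality}
Let $\La(G)$ be the limit set of a convex cocompact Kleinian group. It is \emph{quasisymmetrically universal} if every convex cocompact limit set homeomorphic to it is quasisymmetric to it. It is \emph{quasiconformally universal} if every convex cocompact limit set that is its image under a homeomorphism of $\cbar$ is also its image under a quasiconformal map. All these maps, and M\"obius maps too, may reverse orientation.

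The first main theorem of Ha\"issinsky and Luo \cite{HL} asserts that each of these properties holds if and only if $\La(G)$ is the sphere or is carpet-free. That statement cannot be proved at full strength, because it is false.

\begin{thmx}\label{A}
There are infinitely many convex cocompact Kleinian groups whose limit sets are connected, carpet-free and ambiently homeomorphic, but pairwise not quasisymmetric.
\end{thmx}

These groups have no parabolics and are pairwise not quasi-isometric. So they also contradict the geometrically finite universality theorem and the quasi-isometric classification in \cite{HL}.

The gap is in \cite[\S8.1]{HL}. The gluing there needs the map on each cyclic edge group to be close to a translation of $\mathbb Z$. At a rigid vertex this is deduced from virtual equivariance, but a virtual isomorphism may rescale an edge group. The resulting invariant is the \emph{stretch factor} of Cashen and Martin, who used it to distinguish hyperbolic groups with homeomorphic boundaries \cite[Example 1.1]{CM}. Theorem~\ref{A} realizes their phenomenon in the sphere.

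Call a cut pair of a component of $\La(G)$ a \emph{joint} if it is adjacent to at least two rigid pieces of the JSJ decomposition (see \S\ref{s:jsj}). Having a joint is a topological property of $\La(G)$. The corrected theorem is the following.

\begin{thmx}\label{B}
For a convex cocompact Kleinian group $G$, the following are equivalent.
\begin{enumerate}
\item $\La(G)$ is quasisymmetrically universal.
\item $\La(G)$ is quasiconformally universal.
\item $\La(G)=\cbar$, or $\La(G)$ is carpet-free and has no joint.
\end{enumerate}
If they fail, the ambient homeomorphism class of $\La(G)$ contains infinitely many quasisymmetric classes.
\end{thmx}

We do not give a corrected classification for groups with parabolics.

\subsection{Topological rigidity}
A \emph{Schottky set} is the complement in $\cbar$ of at least three disjoint open round disks. Theorem~\ref{B} rests on the following result of \cite{HL}, which the gap does not affect. For earlier special cases, see \cite[Lemma 21]{KK} and \cite{LZ}.

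\begin{thmx}\label{C}
Let $G,G'$ be geometrically finite Kleinian groups without rank-two cusps, whose limit sets are carpet-free Schottky sets. Every homeomorphism $\La(G)\to\La(G')$ is the restriction of a M\"obius map.
\end{thmx}

Rank-two cusps are allowed in \cite{HL}. Our proof does not cover them, and Theorem~\ref{B} does not need them.

\subsection{Structure of the paper and outline of the proofs}
After the background of \S\ref{s:dec}, we treat the two obstructions in \S\ref{s:obs}. The proof of Theorem~\ref{A} is given there and is independent of the later sections.

The main simplification is the proof of Theorem~\ref{C} in \S\ref{s:rig}. In \cite{HL} one descends through JSJ and free splittings, and constructs compatible compression disks, ivy buds and new laminations along the way. We work upwards instead. Starting from the peripheral circles, we repeatedly merge sets that touch and take closures. In the carpet-free case this gives the whole limit set in finitely many steps. Helly's selection theorem for monotone maps holds on a circle, and it survives each step. This prevents homeomorphisms from degenerating.

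In \S\ref{s:surf} we match colored surfaces by matching polygons, which replaces the Bowen--Series maps of \cite{HL}. In \S\ref{s:uni} we assemble a bi-Lipschitz map between universal covers of $3$-manifolds. Its boundary map is quasiconformal, so no removability theorem is needed.

\section{Decompositions of the manifold and of the limit set}\label{s:dec}
Theorem~\ref{B} is trivial for elementary groups and for $\La(G)=\cbar$, so we exclude these cases. Passing to finite index, we take all groups torsion-free. We use Thurston's hyperbolization theorem for pared manifolds. We also use his theorem that finitely generated subgroups of a geometrically finite group with $\La(G)\neq\cbar$ are geometrically finite \cite{Mor}. The convex core of such a subgroup maps properly to $\Hyp^3/G$. Hence the translates of its convex hull are locally finite, and those of its limit set form a null sequence.

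\subsection{Walls and pieces}
For convex cocompact $G$, let $M=(\Hyp^3\cup\Omega(G))/G$, with a piecewise smooth metric. Then $\wt M\cup\La(G)$ is the closed ball. If $M$ is cut along a compact two-sided $\pi_1$-injective surface, the lifts of the surface are \emph{walls}. They divide $\wt M$ into \emph{pieces}, arranged in a tree. The closures of the walls separate the ball and form a null sequence.

\begin{lem}\label{l:ext}
Let $f\colon\wt M\to\wt M'$ be a homeomorphism.
\begin{enumerate}
\item Suppose $f$ maps pieces onto pieces, and extends on each piece to a homeomorphism of the closures in the ball. Then $\La(G)$ and $\La(G')$ are ambiently homeomorphic, by an extension of $f$.
\item If $f$ is bi-Lipschitz, a quasiconformal map of $\cbar$ sends $\La(G)$ to $\La(G')$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Given $\ep>0$, choose a finite connected union of pieces such that all complementary branches, and their images, have Euclidean diameter less than $\ep$. On this union $f$ is uniformly continuous. So $f$, and likewise $f^{-1}$, is uniformly continuous on $\wt M$.

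(2) Identify $\wt M$ with the unit neighborhood of $\hull\La(G)$. The rest of $\Hyp^3$ is $\partial\wt M\times[0,\infty)$, with metric comparable to $e^{2t}ds^2+dt^2$. So $f$ extends as a product to a bi-Lipschitz map of $\Hyp^3$, whose boundary map is quasiconformal.
\end{proof}

\subsection{JSJ decomposition}\label{s:jsj}
The manifold $M$ is the union of a core, whose components have incompressible boundary, and of one compression body for each component of $\partial M$ \cite{Bon}. The limit sets $\La(X)$ of the lifts $X$ of the core components are the nontrivial components of $\La(G)$. The boundary planes of $X$ correspond to the components of $\cbar\setminus\La(X)$, which are Jordan domains.

Unless $\La(X)$ is a circle, the characteristic annuli cut $X$ into pieces of three types.
\begin{itemize}
\item \emph{Cylinders} cover solid tori. A cylinder has finitely many walls, at least two, and its limit set is a cut pair.
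\item \emph{Surface pieces} are products $\wt S\times[0,1]$, where $S$ is a compact hyperbolic surface with boundary.
\item \emph{Rigid pieces} cover acylindrical pared manifolds that are not $I$-bundles. Their limit sets are not separated by any cut pair of $\La(X)$.
\end{itemize}
Each wall joins a cylinder to a piece of another type. The topology of $\La(X)$ determines the tree, the types and limit sets $\La_v$ of the pieces, and, up to reversal, the cyclic order of the walls of each surface piece \cite{Bow}, \cite[\S4]{HLe}.

The pared manifold of a rigid piece $v$ is uniformized with totally geodesic boundary. The limit set $S_v$ of this uniformization is a Schottky set, the \emph{model} of $v$. An equivariant map $\pi_v\colon\La_v\to S_v$ identifies the two endpoints of each wall and nothing else \cite{Flo,Tuk}. A homeomorphism of limit sets therefore induces homeomorphisms of the models. With the image of a wall placed at $\infty$, the model lies in a strip between two of its disks. We always normalize this strip to be horizontal of width one.

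\subsection{Hierarchies}
Cut $M$ along an essential disk if its boundary is compressible, and otherwise along an essential annulus, and repeat. A hierarchy of incompressible and boundary-incompressible surfaces has boundedly many terms that are not disks \cite[Theorem IV.7]{Jac}, so the process stops. Each terminal piece is a ball, or is acylindrical and has a carpet as limit set. We say that $M$ \emph{reduces to balls} if only balls occur.

\begin{lem}\label{l:hier}
\begin{enumerate}
\item For convex cocompact $G$, the maximal carpets in $\La(G)$ are the limit sets of the lifts of the acylindrical terminal pieces. Every carpet lies in one of them.
\item If a geometrically finite group without rank-two cusps has carpet-free limit set, its compact manifold reduces to balls.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A wall covering a disk or an annulus has at most two limit points, and two points never separate a carpet. So at each stage a carpet lies in the limit set of one piece. Distinct pieces share at most two limit points.

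(2) The limit set is the quotient of a convex cocompact limit set of the same manifold, obtained by identifying the endpoints of certain arcs in the ordinary set \cite{Tuk}. On a terminal carpet, only points of peripheral circles can be identified. Every carpet contains a carpet missing its peripheral circles \cite[Lemma 7.6]{HW}, and this one would embed in the quotient.
\end{proof}

Section~\ref{s:rig} uses carpet-freeness only through the fact that the manifold reduces to balls. If $\La(G)$ is carpet-free, then so is each $\La_v$, so Theorem~\ref{C} applies to the models $S_v$.

\section{Obstructions to universality}\label{s:obs}

\subsection{The joint obstruction}
Let $\La(G)$ be carpet-free, and let $v,w$ be rigid pieces at a joint. Take $g\neq1$ stabilizing both. It acts on the normalized strips of $S_v$ and $S_w$ by translations, of lengths $\tau_v(g)$ and $\tau_w(g)$. The \emph{stretch factor} $\tau_v(g)/\tau_w(g)$ does not depend on $g$. A given group has finitely many stretch factors. The next lemma is a boundary version of the invariance proved in \cite{CM}.

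\begin{lem}\label{l:stretch}
A quasisymmetric map $h\colon\La(G)\to\La(G')$ preserves stretch factors.
\end{lem}
\begin{proof}
Let $v',w'$ be the images of $v,w$, and let $g'\ne1$ stabilize both. Normalize so that $h$ fixes $0$ and $\infty$, $g(z)=\lambda z$ and $g'(z)=\lambda'z$, with $|\lambda|,|\lambda'|>1$.

By Theorem~\ref{C}, the induced map $S_v\to S_{v'}$ is M\"obius, so it is an isometry between the strips. Fix $\xi\in\La_v\setminus\{0,\infty\}$. The point $\pi_{v'}h(g^n\xi)$ lies at distance $n\tau_v(g)+O(1)$ along the strip. Hence a power of $g'$ with exponent $-n\tau_v(g)/\tau_{v'}(g')+O(1)$ brings $h(g^n\xi)$ into a fixed compact subset of $\La_{v'}\setminus\{0,\infty\}$. That is,
\[
\log|h(g^n\xi)|=n\,\frac{\tau_v(g)}{\tau_{v'}(g')}\log|\lambda'|+O(1)\qquad(n\to+\infty).
\]
The same holds for $w$ and a point $\zeta\in\La_w\setminus\{0,\infty\}$. The cross-ratio of $0,\infty,g^n\xi,g^n\zeta$ is constant. As $h$ is quasisymmetric, $\log|h(g^n\xi)|-\log|h(g^n\zeta)|$ is bounded. So $\tau_v(g)/\tau_{v'}(g')=\tau_w(g)/\tau_{w'}(g')$.
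\end{proof}

\begin{prop}\label{p:joint}
If $\La(G)$ is carpet-free and has a joint, its ambient homeomorphism class contains infinitely many quasisymmetric classes.
\end{prop}
\begin{proof}
Cyclic subgroups of $G$ are separable \cite{AH}. After passing to a finite cover, we may therefore assume that a solid torus $V\subset M$ meets rigid pieces along two distinct annuli $A$ and $B$. For each $m\ge1$ there is also a finite cover $\widehat M\to M$ in which a lift $\widehat A$ of $A$ has degree $m$.

Cut $M$ along $A$ and $\widehat M$ along $\widehat A$. Reglue crosswise, so that the solid torus side of each annulus meets the rigid side of the other, respecting the orientations of the manifolds and of the core curves. Let $M_m$ be the component containing $V$.

The manifold $M_m$ is irreducible. Each new annulus borders a rigid piece, so an incompressible torus could be isotoped off the new annuli, and would then lie in $M$ or $\widehat M$. So there is none, and $M_m$ is uniformized by a convex cocompact group $G_m$.

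Cut $\wt M$ along the two faces of a collar $\R\times[0,1]^2$ of each lift of $A$. Cut $\wt M_m$ similarly, at the new annuli and at the other preimages of $A$ in $\widehat M$. Apart from the collars, both spaces consist of isometric copies of the same pieces, attached by the same rule. The only difference is that some gluing maps stretch the $\R$-coordinate by $m^{\pm1}$.

Define $f\colon\wt M\to\wt M_m$ outwards along the tree. On each piece other than a collar, use such an isometry, sending the incoming wall to the incoming wall. On the two faces of a collar, $f$ is then given by two increasing affine maps of $\R$. Interpolate linearly between them. This extends continuously to the two ends of the collar, and the isometries extend to the limit sets of the other pieces. By Lemma~\ref{l:ext}(1), $\La(G_m)$ and $\La(G)$ are ambiently homeomorphic.

In $M_m$, the core of $A\subset\partial V$ translates the adjacent model $m$ times as far as it did in $M$. Nothing has changed across $B$. So the stretch factor at $V$ has been multiplied by $m$. By Lemma~\ref{l:stretch}, each quasisymmetric class contains only finitely many of the $\La(G_m)$.
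\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The Apollonian gasket is the limit set of a geometrically finite free group $\langle a,b\rangle$ with three cusps, represented by $a$, $b$ and $[a,b]$ \cite[Chapter 7]{MSW}. Its pared manifold $(W,P)$ is an acylindrical handlebody of genus two with three annuli.

Let $M$ be the double of $W$ along $P$. It is irreducible and atoroidal, with incompressible boundary, so it has a convex cocompact uniformization with connected limit set. Its JSJ decomposition consists of two copies of $W$ and three solid tori. The limit sets of the pieces are totally disconnected, so there is no carpet, by the proof of Lemma~\ref{l:hier}(1). Each cylinder is a joint, with stretch factor $1$ by symmetry.

Apply the construction above, with $A$ an annulus carrying $a$, and with the cyclic cover given by $\pi_1M\to\langle a,b\rangle\to\mathbb Z/m$, $a\mapsto1$, $b\mapsto0$. The stretch factors of $G_m$ are $1$, $m$ and $1/m$. So the limit sets $\La(G_m)$ are ambiently homeomorphic and pairwise not quasisymmetric.

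Theorem~\ref{C} was used here only for the gasket, where it is elementary. After composition with a M\"obius map, a homeomorphism of the gasket preserves each of four mutually tangent circles. By induction it preserves every circle, so it fixes the dense set of tangency points.
\end{proof}

\subsection{The carpet obstruction}
\begin{prop}\label{p:carpet}
If $\La(G)\ne\cbar$ contains a carpet, its ambient homeomorphism class contains infinitely many quasisymmetric classes.
\end{prop}
\begin{proof}
Push an acylindrical terminal piece $W$ into the interior of $M$. It contains a knot with irreducible, atoroidal and acylindrical exterior \cite{Mye}. Apply Thurston's Dehn filling theorem \cite{Thu} symmetrically to the double of this exterior along $\partial W$. We obtain compact hyperbolic manifolds $W_n$ with geodesic boundary $\partial W_n=\partial W$. Their volumes are smaller than that of the exterior and converge to it, so we may take them distinct.

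Replace $W$ by $W_n$ in $M$. Since $W_n$ is acylindrical, the result $M_n$ is irreducible and atoroidal. Let $G_n$ uniformize it.

The closures of $\wt W$ and $\wt W_n$ are $3$-balls. Each boundary sphere consists of a carpet and of the boundary planes, which are its peripheral disks. We claim that some homeomorphism of these balls restricts on every boundary plane to a lift of the identity of $\partial W$, and that the lift may be prescribed on one plane.

We iterate Whyburn's subdivision lemma, as in \cite[\S5.1]{HL}. In the form of \cite[Lemma 2.2 and its proof]{Nta}, it says the following. Suppose orientation-preserving homeomorphisms are given between finitely many closed peripheral disks of two carpets, including all those of diameter at least $\ep$. Then they extend to a homeomorphism of the spheres that matches two subdivisions of the complements into Jordan cells of diameter less than $\ep$, whose boundaries miss the other closed disks. The planes over each component of $\partial W$ accumulate everywhere on the carpet. So we can repeat this in each cell with $\ep\to0$, always pairing disks by lifts of the identity. The maps and their inverses converge uniformly. Coning the limit proves the claim.

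Now build $\wt M\to\wt M_n$ outwards along the tree dual to $\partial W$. Use the claim on lifts of $W$, and lifts of the identity on the other pieces. By Lemma~\ref{l:ext}(1), $\La(G_n)$ is ambiently homeomorphic to $\La(G)$, and the limit set of $\wt W_n$ is a maximal carpet in it.

Suppose two compact hyperbolic manifolds with geodesic boundary have quasisymmetric limit sets. These round carpets are M\"obius equivalent \cite[Theorem 1.1]{BKM}. Their M\"obius stabilizer is discrete, so the manifolds are commensurable and have the same ratio of volume to boundary area. These ratios are distinct for the $W_n$. By Lemma~\ref{l:hier}(1), the maximal carpets of a given limit set account for only finitely many ratios. So each quasisymmetric class contains only finitely many of the $\La(G_n)$.
\end{proof}

\section{Topological rigidity}\label{s:rig}
In this section $G,G'$ are geometrically finite without rank-two cusps, their limit sets $\La,\La'$ are Schottky sets, and the compact manifold $N$ of $G$ reduces to balls. We prove that every homeomorphism $\La\to\La'$ is M\"obius. By Lemma~\ref{l:hier}(2), this gives Theorem~\ref{C}.

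We speak of the complementary \emph{disks}, their boundary \emph{circles}, and the hyperbolic \emph{planes} that these span. Homeomorphisms send circles to circles, and a Schottky set meets each round ball in a connected set \cite[\S2]{BKM}. The union of the circles is dense, and the parabolic points are exactly the tangency points. Diameters are spherical.

\subsection{Clusters}
A \emph{cluster of level $0$} is a single circle. The \emph{support} $|Y|$ of a set $Y$ of circles is the closure of their union. Let $\Gamma_k$ be the graph whose vertices are the clusters of level $k$, two being adjacent when their supports meet. A \emph{cluster of level $k+1$} is the union of the clusters in a component of $\Gamma_k$.

A \emph{geodesic chain} is a finite geodesic path in some $\Gamma_k$. Its diameter is that of the union of the supports of its members. Homeomorphisms preserve clusters and geodesic chains.

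Part (2) of the next lemma is modeled on Karlsson's lemma for Floyd metrics \cite{Kar}. The lemma applies to $\La'$ as well.

\begin{lem}\label{l:chain}
At each level $k$ the following hold.
\begin{enumerate}
\item There are finitely many $G$-orbits of clusters. Each support $|Y|$ is the limit set of $\Stab Y$, which is geometrically finite. In particular, only finitely many clusters have diameter above a given positive number.
\item For each $\ep>0$ there is $\delta>0$ such that a geodesic chain whose members have diameter less than $\delta$ has diameter less than $\ep$.
\end{enumerate}
\end{lem}
\begin{proof}
At level $0$, (1) is the Ahlfors finiteness theorem. Assuming (1) at level $k$, we prove (1) at level $k+1$ and (2) at level $k$.

Choose invariant disjoint horoballs at the parabolic points. Take them so small that, for each $Y$ of level $k$, $\hull|Y|$ meets only those based in $|Y|$. Let $E$ be $\hull\La$ minus the horoballs. It is $G$-cocompact. Since the cusps have rank one, a horosphere meets $E$ in a strip, on which every parabolic fixing its base point acts cocompactly. So there is $r$ such that:
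\begin{equation}\label{e:strip}
\text{if $\hull|Y|$ meets a horoball, the whole strip lies within $r$ of $\hull|Y|$.}
\end{equation}

If two supports meet, their hulls contain asymptotic rays. By \eqref{e:strip}, some point of $E$ is within $r+1$ of both hulls. Hulls are locally finite, so $\Gamma_k$ has finitely many orbits of edges. The stabilizer $K$ of a component thus acts on it cofinitely, with finitely generated vertex stabilizers. So $K$ is finitely generated, hence geometrically finite. It permutes the circles of the corresponding cluster $Z$ cofinitely, so its limit set is $|Z|$. This proves (1).

For (2), only finitely many $Z$ have diameter at least $\ep$, so we may fix $Z$. Fix also $o\in E$ and a vertex $Y_*$ of $Z$. For any vertex $Y$ of $Z$, some point $q\in\hull|Y|$ has $d(o,q)\le\log(1/\diam|Y|)+O(1)$. If $q$ lies in a horoball, replace it by the point where $[o,q]$ enters that horoball. Then $q$ lies in the part of $E$ within $r$ of $\hull|Y|$, on which $\Stab Y$ acts cocompactly. Hence $Y=gY'$, where $Y'$ is one of finitely many representatives, $g\in K$, and $d(o,go)\le\log(1/\diam|Y|)+O(1)$.

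Floyd's inequality \cite{Flo} bounds word length in a geometrically finite group by $|g|\le Ce^{d(o,go)/2}$. The graph distance $\rho(Y)$ from $Y_*$ to $Y$ is $O(1+|g|)$. Therefore
\[
\diam|Y|\le C(1+\rho(Y))^{-2}.
\]
In a geodesic chain $(Y_i)$, let $Y_j$ minimize $\rho$. Then $|i-j|\le2\rho(Y_i)$. So the chain has diameter at most $\sum_i\min\{\delta,4C(1+|i-j|)^{-2}\}=O(\sqrt\delta)$.
\end{proof}

\begin{lem}\label{l:one}
At some level there is only one cluster.
\end{lem}
\begin{proof}
View $\wt N$ as $\hull\La$ minus small horoballs. Let $F_1,\dots,F_n$ be the disks and annuli that reduce $N$ to balls. Let $\Sigma_k\subset\wt N$ be the preimage of $\partial N\cup F_1\cup\dots\cup F_k$. We show that the planes meeting one component of $\Sigma_k$ all belong to one cluster of level $k+1$.

For $k=0$, a component consists of truncated planes joined by horospherical strips, and a strip joins tangent planes. In passing from $\Sigma_{k-1}$ to $\Sigma_k$, a disk joins no two components, since its boundary is connected. A lifted annulus may join two components. Both are then invariant under some $g\neq1$, and so are their clusters of level $k$. The two supports contain a common fixed point of $g$, so these clusters merge at level $k+1$.

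Finally, $\Sigma_n$ is connected, because it cuts $\wt N$ into balls.
\end{proof}

\subsection{A selection theorem}
Fix a nonprincipal ultrafilter on $\mathbb N$. Limits, and the words ``almost all $n$'', refer to it. Let $h_n\colon\La\to\La'$ be homeomorphisms. A point $z$ of a closed set $Y\subset\La$ is \emph{regular in $Y$} if, for each $\ep>0$, it has a neighborhood $U$ with $\diam h_n(U\cap Y)<\ep$ for almost all $n$.

\begin{prop}\label{p:helly}
All but countably many points are regular in $\La$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:one}, it suffices to prove this for the support of every cluster, by induction on the level. On a circle, disjoint arcs go to disjoint arcs of a round circle. So for each $\ep$ the condition fails at no more than $2\pi/\ep$ points.

Let $Z$ have level $k+1$. Mark a point $y'$ in the support of each level $k$ cluster of $\La'$. Discard the points $\lim h_n^{-1}(y')$, and the irregular points of all level $k$ clusters of $\La$. Only countably many points are discarded. Let $z\in|Z|$ be any other point.

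Suppose $z$ is not regular in $|Z|$. A diagonal choice gives $\ep>0$ and points $z_n\to z$ of $|Z|$ with
\begin{equation}\label{e:jump}
d(h_nz_n,h_nz)>3\ep\quad\text{for almost all }n.
\end{equation}
After a perturbation, $z_n$ lies in the support of a level $k$ cluster of $Z$. Join a fixed such cluster $Y_*$ to it by a geodesic chain $c_n$.

Take $\delta$ from Lemma~\ref{l:chain}(2) for $\La'$ and $\ep$. Only finitely many level $k$ clusters of $\La'$ have diameter at least $\delta$. Choose a closed neighborhood $U$ of $z$ that misses the corresponding points $\lim h_n^{-1}(y')$. Then, for almost all $n$,
\begin{equation}\label{e:small}
\text{$h_n$ maps every geodesic chain inside $U$ to one of diameter less than $\ep$.}
\end{equation}

Call a cluster \emph{recurrent} if it lies on $c_n$ for almost all $n$. Recurrent clusters are ordered by their distance from $Y_*$. For any $\delta_0>0$ and almost all $n$, every member of $c_n$ of diameter at least $\delta_0$ is recurrent, since there are finitely many candidates.

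Suppose there is a last recurrent cluster $Y$. By Lemma~\ref{l:chain}(2), the part of $c_n$ after $Y$ shrinks to $z$. Let $u_n$ be a point where this part meets $|Y|$, or $u_n=z_n$ if it is empty. Then $u_n\to z$, so $z\in|Y|$. Since $z$ is regular in $|Y|$, we have $d(h_nu_n,h_nz)\to0$. By \eqref{e:small}, $d(h_nz_n,h_nu_n)<\ep$ for almost all $n$. This contradicts \eqref{e:jump}.

Suppose instead that there are infinitely many recurrent clusters. Take a sufficiently late one, $Y$, and a point $y\in|Y|$. By Lemma~\ref{l:chain}(2), the part of $c_m$ from $Y$ onwards lies in $U$ for almost all $m$. For these $m$, and all $n$ satisfying \eqref{e:small}, we get $d(h_nz_m,h_ny)<\ep$. Use this once with $m=n$, and once in the limit over $m$. It gives $d(h_nz_n,h_nz)\le2\ep$, again contradicting \eqref{e:jump}.
\end{proof}

\subsection{Homeomorphisms do not degenerate}
\begin{prop}\label{p:bdd}
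For any two disks $D_1,D_2$ of $\La$, the distance between the planes of $h(\partial D_1)$ and $h(\partial D_2)$ is bounded, uniformly over all homeomorphisms $h\colon\La\to\La'$.
\end{prop}
\begin{proof}
Otherwise there are $h_n$ for which the common perpendicular $\sigma_n$ has length tending to infinity. We may postcompose $h_n$ with elements of $G'$. We shall give a sign to all disks of $\La$, with at most two exceptions, so that $D_1$ and $D_2$ have opposite signs and the following holds.
\begin{itemize}
\item[$(*)$] Outside a countable set and the exceptional circles, each point of $\La$ has a neighborhood in which all circles have the same sign.
\end{itemize}

\emph{Case 1: $\sigma_n$ stays at bounded depth in the cusps.} Each circle $h_n(\partial D)$ projects orthogonally to an interval of the line containing $\sigma_n$. There are countably many disks. By the pigeonhole principle, we can choose $t_n\in\sigma_n$ whose distance to the endpoints of this interval tends to infinity, for each $D$. Move $t_n$ into a compact set by $G'$. The lines converge to a line with endpoints $x\ne y$.

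Each circle $h_n(\partial D)$ now converges to $x$, or converges to $y$, or has a limit containing both. In the last case it does not shrink, so it is a fixed circle of $\La'$ for almost all $n$. At most one circle of $\La'$ contains both $x$ and $y$. Sign the other disks according to their limit. Then $(*)$ follows from Proposition~\ref{p:helly}.

\emph{Case 2: $\sigma_n$ goes arbitrarily deep into cusps.} Using $G'$, we may assume this happens at one parabolic point, which we place at $\infty$. Then $\La'\setminus\{\infty\}$ lies in a horizontal strip and is invariant under a translation. Since $\sigma_n$ reaches unbounded heights, the images of $\partial D_1$ and $\partial D_2$ are bounded circles in the strip, whose horizontal distance tends to infinity.

At most two circles are sent to the edges of the strip for almost all $n$. These are the exceptions. Choose a vertical line between the images of $\partial D_1$ and $\partial D_2$, whose distance to each other circle $h_n(\partial D)$ tends to infinity. Translate it into a bounded region by $G'$. Each nonexceptional circle now escapes to the left or to the right, and this defines its sign.

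Let $z\neq\lim h_n^{-1}(\infty)$ be a regular point off the exceptional circles, and let $U$ be a small connected neighborhood of $z$ in $\La$. For almost all $n$, the set $h_n(U)$ is close to $\infty$ and does not contain it. So it lies in one end of the strip. This gives $(*)$.

\smallskip
In both cases, the complement of the closed exceptional disks is a connected open subset of $\cbar$. It remains path-connected when a countable set is removed. So some path from $D_1$ to $D_2$ meets $\La$ only at points where $(*)$ applies. Give each point of the path the sign of the disk containing it, or the sign provided by $(*)$. This sign is locally constant, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
The passage to a quasi-isometry follows a familiar pattern \cite{Sch}. For fixed $R$ and $j\ge3$, the $j$-tuples of distinct planes of $\La'$ at pairwise distance at most $R$ fall into finitely many $G'$-orbits. Indeed, such planes all pass within bounded distance of one point. This point is not deep in a cusp, where only two planes are nearby, and planes are locally finite.

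Let $h\colon\La\to\La'$ be a homeomorphism, and fix an ordered triple $T$ of circles. Apply Proposition~\ref{p:bdd} to the maps $h\circ g$, $g\in G$. We find $\psi(g)\in G'$ such that $\psi(g)^{-1}h(gT)$ takes finitely many values. Triples have finite stabilizers. So the same argument, applied to $T\cup\{C\}$, shows that for every circle $C$,
\begin{equation}\label{e:fin}
\psi(g)^{-1}h(gC)\ \text{ takes finitely many values as $g$ ranges over $G$.}
\end{equation}

Apply \eqref{e:fin} to the circles of $sT$, for a generator $s$. It shows that $\psi(g)^{-1}\psi(gs)$ lies in a finite set, so $\psi$ is coarsely Lipschitz. Let $\psi'$ be defined in the same way from $h^{-1}$. By \eqref{e:fin} for $h^{-1}$, the triple $\psi'(\psi(g))^{-1}gT$ takes finitely many values. So $\psi'\psi$, and likewise $\psi\psi'$, is at bounded distance from the identity. Thus $\psi$ is a quasi-isometry.

Next apply \eqref{e:fin} to the two circles through a parabolic point $p$. It shows that $\psi$ maps the coset $g\Stab p$ uniformly close to the parabolic coset belonging to $h(gp)$, and similarly for $\psi'$. A quasi-isometry that matches parabolic cosets in this way induces a quasisymmetry of limit sets, which matches the corresponding parabolic points \cite[Theorem 3.18, Proposition 3.21]{HLe}, \cite{MS}.

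Parabolic points exist by Lemma~\ref{l:one}, so they are dense, and this quasisymmetry is $h$. The set $\La$ has measure zero, by Ahlfors' theorem. A quasisymmetry from a Schottky set of measure zero onto a Schottky set is M\"obius \cite[Theorem 1.1]{BKM}. \qed

\section{Bi-Lipschitz maps between colored surfaces}\label{s:surf}
The following lemma belongs to the circle of ideas of Behrstock and Neumann \cite{BN}. Coarse versions appear in \cite{CM} and \cite[\S7]{HL}. We borrow from \cite{HL} the device of arranging colors cyclically.

\begin{lem}\label{l:surf}
Let $S,S'$ be compact oriented hyperbolic surfaces with geodesic boundary. Color the boundary components of each by $1,\dots,m$, using every color. Let $L\subset\wt S$ and $L'\subset\wt S'$ be boundary lines of the same color. There is a bi-Lipschitz homeomorphism $\wt S\to\wt S'$ that preserves orientation and colors, sends $L$ to $L'$, and is isometric on every boundary line.
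\end{lem}
\begin{proof}
We make the same preparations in both surfaces. Cut $\wt S$ invariantly into right-angled hexagons, along arcs that we call \emph{seams}. The boundary lines are cyclically ordered, and every color occurs between any two of them. An arc from a line $L_1$ to a line $L_2$ has a \emph{far side}, containing the lines between $L_1$ and $L_2$.

For each oriented seam from color $i$ to color $j$, choose equivariantly lines on its far side whose colors are, in order, $i+1,\dots,m,1,\dots,j-1$. Together with the two end lines, they form $m-i+j$ consecutive pairs, called \emph{links}. There are finitely many orbits of links, and each link raises the color by one modulo $m$. A \emph{chord} is a geodesic segment joining the two lines of a link, with endpoints within $V$ of the feet of their common perpendicular. The constant $V$ is fixed below. After that we fix $R$ much larger than $V$.

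Let $\alpha,\alpha'$ be chords in $\wt S,\wt S'$ with the same colors. We construct matching polygons on their far sides. Say $\alpha$ goes from $L_1$ to $L_2$. From each endpoint of $\alpha$, follow $L_i$ into the far side for length $R$, and take a seam $\beta_i$ whose foot is nearest to the point reached.

Consider the row of hexagons between $\beta_1$ and $\beta_2$. Its far boundary is a sequence of seams $\beta_1,\dots,\beta_2$, leading from $L_1$ to $L_2$ through intermediate lines. The row runs along $L_1$, crosses to $L_2$ in a bounded number of steps, and runs along $L_2$. Two lines share at most one seam. So on each intermediate line, the feet of the two seams are at bounded distance, independently of $R$ and $V$.

Attaching a zigzag of hexagons to a middle seam raises the number of seams by one at each step, and keeps these distances bounded. So we may arrange that both surfaces have the same number $n$ of seams. Now replace each seam by its links. The number of links is $mn$ plus the difference of the two end colors. So the two resulting sequences of lines have the same length and the same colors.

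On each intermediate line, mark a unit segment at the foot of one of its two links. On $L_1$ and $L_2$, mark the segments of length $R$ followed above. Join consecutive marked segments by geodesics. These are chords if $V$ is large enough, and the bound needed on $V$ does not depend on $R$.

Together with $\alpha$ and $\alpha'$, we have bounded convex polygons $Q$ and $Q'$. They have the same number of sides, and corresponding boundary segments have equal colors and equal lengths. Modulo the deck groups, these polygons range over a compact family. So there is a uniformly bi-Lipschitz map $Q\to Q'$ that is affine on each side.

To start, take a seam ending on $L$, traverse it in both directions, and replace both traversals by links. Marking unit segments gives a polygon with $2m$ chords. Do the same at $L'$, and match the two polygons. Then iterate the construction across each chord. Chords of successive generations are a definite distance apart, so the polygons exhaust both surfaces. The resulting map has the required properties.
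\end{proof}

\section{Universality}\label{s:uni}
Let $G,G'$ be convex cocompact, with homeomorphic limit sets that are carpet-free and have no joint. We treat two settings at once. In the \emph{abstract} setting, $\cH$ is the groupoid of all homeomorphisms between or within $\La(G)$ and $\La(G')$. In the \emph{ambient} setting, $\cH$ consists of those that extend to orientation-preserving homeomorphisms of $\cbar$. In both, $\cH$ contains $G$ and $G'$.

A \emph{flag} is a JSJ wall together with a direction along it, that is, an ordering of its two endpoints. The groupoid $\cH$ acts on flags. In the ambient setting it also acts on the boundary planes of the lifts $X$ of the core components. The \emph{color} of a flag or of a plane is its orbit. There are finitely many colors.

\subsection{Connected components}
\begin{prop}\label{p:conn}
Suppose $h\in\cH$ maps $\La(X)$ to $\La(X')$. Then $X$ and $X'$ are quasi-isometric. In the ambient setting, for each boundary plane $\Pi$ of $X$, there is an orientation-preserving $K$-bi-Lipschitz homeomorphism $X\to X'$ that preserves the colors of planes and sends $\Pi$ to $h(\Pi)$. The constant $K$ depends only on $G$ and $G'$.
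\end{prop}
\begin{proof}
If $\La(X)$ is a circle, both spaces are bi-Lipschitz to $\Hyp^2\times[0,1]$, and the claim is clear. Otherwise we choose invariant metrics in which each wall has coordinates $(x,s)\in\R\times[0,1]$.
\begin{itemize}
\item A rigid piece is the convex hull of its model, minus horoballs. These are cut at one fixed large height above the normalized strips. The coordinates $(x,s)$ are those of the strips.
\item A cylinder with $k$ walls is $P\times\R$, where $P$ is a regular $2k$-gon whose alternate sides give the walls. If the cylinder has a rigid neighbor, we take the $x$-coordinate from that neighbor.
\item A surface piece is $\wt S\times[0,1]$, where $S$ is hyperbolic, with geodesic boundary of the lengths dictated by the adjacent cylinders.
\end{itemize}
The second item is consistent because there is no joint. This is the only use of that hypothesis.

We define $f$ piece by piece, outwards along the tree. On each wall it will have the form $(x,s)\mapsto(\pm x+b,s)$ or $(\pm x+b,1-s)$, and it will preserve the colors of flags. In the ambient setting it will preserve orientation. Suppose $f$ is defined up to a flag $e$, which it sends to $e'$. Choose $h_e\in\cH$ with $h_e(e)=e'$, and let $v$ be the next piece.

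\emph{If $v$ is a cylinder}, permute its walls as $h_e$ does, and keep the given isometry in the $x$-coordinate. In the ambient setting, $h_e$ respects the cyclic order of the components around a cut pair. So this permutation is realized by an orientation-preserving isometry of $P\times\R$.

\emph{If $v$ is rigid}, $h_e$ induces a M\"obius map of the models, by Theorem~\ref{C}. This gives an isometry of the pieces, which acts on flags as $h_e$ does. Each face of $v$ in $\partial X$ lies in a Jordan domain complementary to $\La(X)$. The limit set of the face determines this domain, since no cut pair separates $\La_v$. So in the ambient setting the isometry acts on these domains as $h_e$ does. It respects their boundary orientations, and hence preserves orientation.

\emph{If $v$ is a surface piece}, orient its base so that $e$ is positive, and orient the base of $h_e(v)$ so that $e'$ is positive. Color the boundary lines by their positive flags. Since $h_e$ preserves the cyclic order, the same colors occur in both. Apply Lemma~\ref{l:surf}, passing to orientable double covers if necessary. Multiply the resulting map by the identity or the flip of $[0,1]$, whichever preserves orientation.

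In the last two cases, the new map may differ on $e$ from the old one by a translation in $x$. Composing with an element of $\Stab e'$ makes this translation bounded. We then absorb it by a shear in a collar of $e$. There are finitely many orbits of pieces and walls, so all bi-Lipschitz constants are uniform.

In the abstract setting, collapse each cylinder, with its walls, onto its axis. This does not change the quasi-isometry types, and it removes the coordinate $s$. The maps then fit together into a bi-Lipschitz map of the quotients.

In the ambient setting, the $s$-coordinates match because all the maps preserve orientation. So $f$ is a bi-Lipschitz homeomorphism. Each boundary plane meets a cylinder or a rigid piece, where $f$ acts on planes as an element of $\cH$ does. So $f$ preserves their colors. To have $f(\Pi)=h(\Pi)$, start at such a piece meeting $\Pi$, and use $h$ there.
\end{proof}

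\subsection{Compression bodies}
The star-shaped normal form below, and the use of Whyte's theorem, are adapted from \cite[\S8.2]{HL}.

\begin{lem}\label{l:comp}
Let $C,C'$ be compression bodies that are not products, with inner boundary components of genus at least two, colored by the same nonempty set. For inner planes $\Pi\subset\wt C$ and $\Pi'\subset\wt C'$ of equal color, let $\cF(\Pi,\Pi')$ be a nonempty family of orientation-preserving $K$-bi-Lipschitz homeomorphisms $\Pi\to\Pi'$, stable under postcomposition with $\Stab\Pi'$. Then each member $f_0\colon\Pi_0\to\Pi_0'$ of one of these families extends to a $K'$-bi-Lipschitz homeomorphism $\wt C\to\wt C'$ that restricts on every inner plane to a member of one of the families. The constant $K'$ depends only on $C$, $C'$ and $K$.
\end{lem}
\begin{proof}
View $C$ as a graph, with thickened inner surfaces as vertices and $1$-handles as edges. If the graph is a tree, pass to a double cover that is connected over each surface. The graph now has a cycle. Then pass to the double cover dual to a nonseparating handle. Every color now occurs at least twice, and there is still a cycle.

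Call the surface below $\Pi_0$ the \emph{hub}. By handle slides, arrange that every other surface is joined to the hub by one handle, and that the remaining handles are loops at the hub. Do the same in $C'$.

The two universal covers now obey the same rules. The handles of a hub plane lead to hub planes and to non-hub planes of every color. The handles of a non-hub plane lead only to hub planes. On each plane, the feet of the handles of each type form a separated net.

We extend outwards from $\Pi_0$. On reaching a new pair $\Pi,\Pi'$, choose $f\in\cF(\Pi,\Pi')$ that sends the incoming foot to within bounded distance of the incoming foot. This is possible since $\Stab\Pi'$ is cocompact.

Any two separated nets in $\Hyp^2$ are related by a bijection of bounded displacement, with a bound depending only on the constants of the nets \cite{Why}. So we can match the $f$-images of the feet with the feet in $\Pi'$, type by type. After one transposition, the incoming feet are matched as well.

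Realize this matching by a uniformly bi-Lipschitz isotopy. To do so, push the points along short arcs, in finitely many rounds with disjoint supports in each round, and then straighten the map near each foot. The isotopy extends $f$ over $\Pi\times[0,1]$, and the extension continues over the handles.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
If (3) fails, Propositions~\ref{p:joint} and~\ref{p:carpet} give infinitely many quasisymmetric classes within the ambient class. Quasiconformal maps of $\cbar$ are quasisymmetric, so both (1) and (2) fail.

Assume (3), and let $\La(G')$ be homeomorphic to $\La(G)$. By Proposition~\ref{p:conn}, the one-ended free factors of $G$ and $G'$ have the same set of quasi-isometry types. Either both groups are one-ended, or both have infinitely many ends. In the second case, this set determines the quasi-isometry type \cite[Theorem 0.4]{PW}. So $G$ and $G'$ are quasi-isometric, and their limit sets are quasisymmetric. This proves (1).

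Now suppose the limit sets are ambiently homeomorphic. After reflecting $G'$ if necessary, the homeomorphism preserves orientation. If $G$ is free, then $M$ and $M'$ are handlebodies, and they have homeomorphic finite covers. Lemma~\ref{l:ext}(2) then applies.

Otherwise $\wt M$ is a tree of spaces $X$ and of lifted compression bodies, glued along planes. The compression body at a plane $\Pi$ of $X$ corresponds to a component of $\Omega(G)$. This is the unique component that lies in the Jordan domain of $\Pi$ and whose closure meets $\La(X)$. So an element of $\cH$ sending $\Pi$ to $\Pi'$ matches the inner planes of the two adjacent compression bodies, with their colors. In particular, both are products or neither is.

Let $\cF(\Pi,\Pi')$ consist of the restrictions of all maps $X\to X'$ as in Proposition~\ref{p:conn} that send $\Pi$ to $\Pi'$. Begin with one such map $X\to X'$. Extend it over the adjacent compression bodies by Lemma~\ref{l:comp}, or as a product. The maps on the new planes extend over the next spaces $X$, by the definition of $\cF$. Continuing along the tree, we obtain a bi-Lipschitz homeomorphism $\wt M\to\wt M'$. Lemma~\ref{l:ext}(2) gives (2). \qed

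\end{document}
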